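\documentclass[11pt]{amsart}

\usepackage[a4paper,margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\osc}{\operatorname{osc}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\R}{\mathbb R}
\newcommand{\cC}{\mathcal C}

\begin{document}

\title[Equations in the extreme eigenvalues]
{Optimal interior regularity for elliptic equations in the extreme eigenvalues of the Hessian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
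We prove that viscosity solutions of $\lambda_{\min}(D^2u)+\lambda_{\max}(D^2u)=f$ are locally $C^{1,1}$ when $f$ is Dini continuous.
In dimensions $n\ge3$ this Isaacs equation is degenerate and neither convex nor concave, and its solutions need not be $C^2$.
The estimate holds for every uniformly increasing Lipschitz function of the two extreme eigenvalues, with a constant independent of the dimension.
We also prove an interior Lipschitz estimate for all weighted partial trace operators that involve an extreme eigenvalue.
\end{abstract}


\maketitle

\baselineskip15pt
\parskip4pt

\section{Introduction}

Comparing the values of a solution at several points is one of the few ways to obtain derivative bounds for an elliptic equation that cannot be differentiated.
Korevaar \cite{Ko83} used three collinear points to prove convexity of solutions, and Ishii and Lions \cite{IL90} derived H\"older, Lipschitz and semiconcavity estimates for viscosity solutions by doubling and tripling the variables.
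Alvarez, Lasry and Lions \cite{ALL97} showed that, under a structure condition, the convex envelope of a supersolution is again a supersolution.
More recently, Hung, Liu and Trudinger \cite{HLT} obtained Hessian bounds for the quadratic Hessian and Monge-Amp\`ere equations with Dini data from a three-point function whose middle point is free to slide.

Second derivative estimates usually rest on some concavity of the equation.
For uniformly elliptic equations $F(D^2u)=0$, none is needed in the plane, by Nirenberg's theorem \cite{Ni53}.
In higher dimensions, the Evans-Krylov theorem \cite{Ev82,Kr82} covers concave and convex $F$, and it has been extended to certain combinations of concave and convex operators in \cite{CY00,CC03,Co16}.
Without such structure, Nadirashvili and Vl\u adu\c t \cite{NV13} found solutions that are not $C^{1,1}$ in dimension five, even for operators depending only on the eigenvalues of $D^2u$.

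In this paper we prove an interior second derivative estimate, in all dimensions, for a class of equations which have neither concavity nor uniform ellipticity.
Denote by $\lambda_1\le\cdots\le\lambda_n$ the eigenvalues of a symmetric matrix, and by $\|\cdot\|$ its operator norm. The model is the min-max equation
\begin{equation}\label{eq:minmax}
 \lambda_1(D^2u)+\lambda_n(D^2u)=\min_{|\xi|=1}\max_{|\zeta|=1}\,(u_{\xi\xi}+u_{\zeta\zeta})=f .
\end{equation}
For $n=2$ this is Poisson's equation. For $n\ge3$ it is a degenerate Isaacs equation, and it belongs to the family of weighted partial trace equations
\begin{equation}\label{eq:trace}
 \sum_{i=1}^n a_i\lambda_i(D^2u)=f,\qquad a_i\ge0 .
\end{equation}
We refer to \cite{HL09,BR19} for the Dirichlet problem and the game interpretation of equations of this kind.

When $a_1,a_n>0$, Ferrari and Vitolo \cite{FV20} proved the Harnack inequality and H\"older estimates for \eqref{eq:trace}.
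Ferrari and Galise \cite{FG22} found an explicit H\"older exponent.
Vitolo \cite{Vi22} took up the question of Lipschitz regularity, and obtained it for solutions that are defined in a larger unbounded domain and vanish at infinity.
To our knowledge, for $n\ge3$ neither a purely interior Lipschitz estimate nor differentiability was known for \eqref{eq:minmax}, even when $f=0$.
A solution satisfies Pucci's extremal inequalities, but the difference of two solutions need not, so the Krylov-Safonov theory does not apply to difference quotients.

Our main result determines the optimal interior regularity for \eqref{eq:minmax}. It allows any function $\Phi:\R^2\to\R$ of the two extreme eigenvalues such that, for some $\Lambda\ge1$,
\begin{equation}\label{eq:Phi}
 \Phi(0,0)=0,\qquad
 s'+t'\le\Phi(s+s',t+t')-\Phi(s,t)\le\Lambda(s'+t')
\end{equation}
for all $s,t\in\R$ and $s',t'\ge0$. No convexity of $\Phi$ is assumed.

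\begin{theorem}\label{thm:main}
Let $n\ge2$, let $\Phi$ satisfy \eqref{eq:Phi}, and let $u,f$ be bounded continuous functions on $B_1\subset\R^n$. Suppose that $u$ is a viscosity solution of
\begin{equation}\label{eq:PDE}
 \Phi\bigl(\lambda_1(D^2u),\lambda_n(D^2u)\bigr)=f\quad\text{in }B_1,
\end{equation}
and put $\delta(r)=\sup\{|f(x)-f(y)|:x,y\in B_1,\ |x-y|\le r\}$.
Then there is a constant $C$, depending only on $\Lambda$, such that
\begin{equation}\label{eq:main}
 \frac{|u(x+h)+u(x-h)-2u(x)|}{|h|^2}
 \le C\left(\|u\|_{L^\infty(B_1)}+\|f\|_{L^\infty(B_1)}+\int_{|h|}^1\frac{\delta(r)}r\,dr\right)
\end{equation}
for all $x\in B_{1/2}$ and $0<|h|<\frac18$.
In particular, if $f$ is Dini continuous, then $u\in C^{1,1}(B_{1/2})$ and
\begin{equation}\label{eq:C11}
 \|D^2u\|_{L^\infty(B_{1/2})}
 \le C\left(\|u\|_{L^\infty(B_1)}+\|f\|_{L^\infty(B_1)}+\int_0^1\frac{\delta(r)}r\,dr\right).
\end{equation}
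\end{theorem}

Applying \eqref{eq:C11} to $R^{-2}u(Rx)$ and letting $R\to\infty$, we get a Liouville theorem.

\begin{corollary}
Let $u$ be a viscosity solution of \eqref{eq:PDE} in $\R^n$ with $f=0$. If $u(x)=o(|x|^2)$ as $|x|\to\infty$, then $u$ is affine.
\end{corollary}

\begin{remark}\label{rem:sharp}
For $n\ge3$, the conclusion $u\in C^{1,1}$ cannot be improved. If $\varphi$ is any $C^{1,1}$ function on $\R$ with $|\varphi''|\le1$, then
\[
 u=\tfrac12(x_1^2-x_2^2)+\varphi(x_3)
\]
solves \eqref{eq:minmax} with $f=0$. Indeed, a test function touching $u$ from above has $\lambda_n\ge1$ and $\lambda_1\ge-1$, and the reverse inequalities hold for one touching from below.

Nor can Dini continuity be replaced by continuity. Let $u=x_1x_2\log\log(1/\rho)$, where $\rho=(x_1^2+x_2^2)^{1/2}$ is small. For $\rho>0$ its Hessian has rank two and is indefinite, so $\lambda_1+\lambda_n=\Delta u=O(1/|\log\rho|)$. No test function touches $u$ on $\{\rho=0\}$. Thus $u$ solves \eqref{eq:minmax} with continuous $f$, while $D^2u$ is unbounded.
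\end{remark}

We next turn to the general equation \eqref{eq:trace}. The following theorem removes the condition at infinity from the Lipschitz estimate of \cite{Vi22}.

\begin{theorem}\label{thm:lip}
Let $F$ be a function on symmetric $n\times n$ matrices such that
\begin{equation}\label{eq:F}
 \lambda_1(M+N)-\lambda_1(M)\le F(M+N)-F(M)\le2\Lambda\|N\|\qquad\text{whenever }N\ge0 .
\end{equation}
Let $u,f$ be bounded and continuous, and suppose that $F(D^2u)=f$ in $B_1$ in the viscosity sense. Then $u$ is locally Lipschitz, and
\begin{equation}\label{eq:lip}
 \|Du\|_{L^\infty(B_{1/2})}\le C(\Lambda)\bigl(\osc_{B_1}u+\osc_{B_1}f\bigr).
\end{equation}
\end{theorem}

Condition \eqref{eq:F} holds for the operator in \eqref{eq:PDE}. After division by $a_1$, it holds for \eqref{eq:trace} when $a_1>0$, and the case $a_n>0$ follows on replacing $u$ by $-u$.
Together, the two theorems give differentiability when the middle weights are small.

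\begin{corollary}\label{cor:C1a}
For each $\alpha\in(0,1)$ there is $\varepsilon=\varepsilon(n,\Lambda,\alpha)>0$ with the following property. If $1\le a_1,a_n\le\Lambda$ and $a_2+\cdots+a_{n-1}\le\varepsilon$, then every viscosity solution of \eqref{eq:trace} with continuous $f$ is locally $C^{1,\alpha}$.
\end{corollary}

For general weights we prove nothing beyond Lipschitz continuity.

By Remark \ref{rem:sharp}, the homogeneous equation has no $C^{2,\alpha}$ estimate, which is the usual starting point for the perturbation arguments of Caffarelli \cite{Ca89} and Wang \cite{Wa06}.
We replace it by the following stability property, Theorem \ref{thm:stab}: if a solution is within $\eta$ of a function whose Hessian eigenvalues lie in $[a,b]$, where $\Phi(a,b)=0$, then its own eigenvalues lie in $[a-C\eta,b+C\eta]$ in the interior.
To prove this, we compare the solution with its Lasry-Lions envelope \cite{LL86}.
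The penalty in the comparison is the action of the Hamiltonian $|p|^2-k^2|x|^2$, whose flow fixes the Hessian eigenvalues $\pm k$. The resulting bound for the distance to the envelope is quadratic, and can be iterated.

The paper is organised as follows. Theorem \ref{thm:lip} is proved in Section \ref{S2}, and Theorem \ref{thm:main} and Corollary \ref{cor:C1a} in Section \ref{S3}.
The appendices contain two elementary lemmas and the solvability statement that we use.

\noindent{\bf Conventions.}
A continuous function $u$ is a subsolution of $F(D^2u)=f$ if $F(D^2\phi(x))\ge f(x)$ whenever $\phi\in C^2$ touches $u$ from above at $x$, locally. Supersolutions are defined by the opposite inequality and touching from below; see \cite{CIL92}.
Constants denoted by $C$ depend only on $\Lambda$.

\section{Interior Lipschitz estimate}\label{S2}

We follow the method of \cite{IL90}. Since the operator need not be elliptic along the line joining the two points, we extract the gain from the smallest eigenvalue, wherever its eigenvector may point.

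\begin{proof}[Proof of Theorem \ref{thm:lip}]
Condition \eqref{eq:F} is preserved when $F$ is replaced by $t^{-1}F(t\,\cdot)$, $t>0$, so we may assume that $\osc u+\osc f\le1$.
Fix $x_0\in B_{1/2}$ and set
\[
 Z(x,y)=u(y)-u(x)-L\,\omega(|y-x|)-16|x-x_0|^2,\qquad \omega(r)=r-\tfrac23r^{3/2},
\]
for $|x-x_0|\le\frac14$ and $|y-x|\le\frac18$, where $L=32(64\Lambda+2)$. Note that $\frac12\le\omega'\le1$ on $[0,\frac18]$.
It suffices to show that $Z\le0$, for then $u(y)-u(x_0)\le L|y-x_0|$ whenever $|y-x_0|\le\frac18$.

Suppose that $Z$ has a positive maximum at $(x,y)$. Since $\osc u\le1$ and $L\ge16$, we have $|x-x_0|<\frac14$ and $0<r:=|y-x|<\frac18$.
The Hessian $A$ of $L\omega(|\cdot|)$ at $y-x$ has the eigenvalues $-L/(2\sqrt r)$ and $L\omega'(r)/r<L/r$. For small $\varepsilon>0$, the matrix $A_\varepsilon=A+2\varepsilon A^2$ therefore satisfies
\[
 \lambda_1(A_\varepsilon)\le-\frac L{4\sqrt r},\qquad \lambda_n(A_\varepsilon)\le \ell:=\frac Lr .
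\]
By \cite[Theorem 3.2]{CIL92}, there are symmetric matrices $X,Y$ with $F(Y)\ge f(y)$, $F(X-32I)\le f(x)$ and
\begin{equation}\label{eq:sums}
 Y\xi\cdot\xi-X\zeta\cdot\zeta\le A_\varepsilon(\xi-\zeta)\cdot(\xi-\zeta)\qquad\forall\,\xi,\zeta\in\R^n .
\end{equation}
Taking $\xi=\zeta$ gives $Y\le X$, and taking $\zeta=0$ gives $\sigma:=-\lambda_1(Y)\ge L/(4\sqrt r)$.
Now take $|\zeta|=1$ and $\xi=t\zeta$ with $t=\ell/(\ell+\sigma)$. Then
\[
 X\zeta\cdot\zeta\ge-\sigma t^2-\ell(1-t)^2=-\frac{\ell\sigma}{\ell+\sigma}.
\]
Since $\sigma^2/(\ell+\sigma)$ increases with $\sigma$, and $L/(4\sqrt r)\le\ell$, it follows that
\[
 \lambda_1(X)-\lambda_1(Y)\ge\frac{\sigma^2}{\ell+\sigma}\ge\frac{L^2/(16r)}{2L/r}=\frac L{32}.
\]
By \eqref{eq:F}, we obtain $L/32\le F(X)-F(Y)\le64\Lambda+1$, contrary to the choice of $L$.
\end{proof}

\section{Interior \texorpdfstring{$C^{1,1}$}{C11} estimate}\label{S3}

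Most of this section concerns the homogeneous equation
\begin{equation}\label{eq:hom}
 \Phi\bigl(\lambda_1(D^2u),\lambda_n(D^2u)\bigr)=0 .
\end{equation}
For each $k\ge0$, by \eqref{eq:Phi} there is exactly one interval $[a(k),b(k)]$ of length $2k$ such that $\Phi(a(k),b(k))=0$. Clearly $a(0)=b(0)=0$.
These intervals are strictly nested. Indeed, for $K>k$ the numbers $s=a(k)-a(K)$ and $t=b(K)-b(k)$ have sum $2(K-k)$, and both are positive by the strict monotonicity of $\Phi$. The value $\Phi(a(k),b(K))$ lies in both $[s,\Lambda s]$ and $[t,\Lambda t]$, so that $s\le\Lambda t$ and $t\le\Lambda s$. Hence
\begin{equation}\label{eq:nested}
 \theta(K-k)\le a(k)-a(K),\ b(K)-b(k)\le2(K-k),\qquad\theta=\frac2{1+\Lambda}\le1 .
\end{equation}

\begin{definition}
For a ball $B$, we denote by $\cC_k(B)$ the set of functions $w$ on $B$ such that $w-\frac12a(k)|x|^2$ is convex and $w-\frac12b(k)|x|^2$ is concave.
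\end{definition}

The classes $\cC_k(B)$ increase with $k$. Their elements are $C^{1,1}$, with $\|D^2w\|\le2k$ almost everywhere. The stability property mentioned in the introduction reads as follows.

\begin{theorem}\label{thm:stab}
Let $u$ solve \eqref{eq:hom} in $B_R$, and let $w\in\cC_k(B_R)$ with $k\ge0$. If $|u-w|\le\eta R^2$ in $B_R$, then $u\in\cC_{k+C\eta}(B_{R/2})$.
\end{theorem}

Here $w$ need not be a solution, and $C$ does not depend on $k$.
The proof has three parts. In \S\ref{SS31} we introduce the envelope and the test function. In \S\ref{SS32} a variation at a maximum point gives the quadratic estimate. In \S\ref{SS33} we iterate this estimate. Theorem \ref{thm:main} is deduced in \S\ref{SS34}.

\subsection{The envelope and the test function}\label{SS31}

Let $u$ solve \eqref{eq:hom}, fix $K>0$, and put
\begin{equation}\label{eq:v}
 v=u-\frac{a(K)+b(K)}4\,|x|^2 .
\end{equation}
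This moves the interval $[a(K),b(K)]$ to $[-K,K]$. Since $\Phi$ is strictly increasing in each variable, $v$ has the following two properties.
\begin{itemize}
\item[(A)] If a $C^2$ function touches $v$ from above, and its Hessian $M$ at the contact point satisfies $\lambda_n(M)\le K$, then $\lambda_1(M)\ge-K$.
\item[(B)] No $C^2$ function touches $v$ from below with a Hessian $M$ satisfying both $\lambda_n(M)>K$ and $\lambda_1(M)>-K$.
\end{itemize}
These are all that we use of the equation in the next proposition.

\begin{proposition}\label{prop:key}
Let $K=\kappa+2d$, where $0<d\le\kappa$, and let $0<\beta\le d/4$.
Suppose that $v$ is Lipschitz on $\overline B_4$, satisfies {\rm(A)} and {\rm(B)} in $B_4$, and that
\begin{equation}\label{eq:T}
 |v(z)-v(x)-Dv(x)\cdot(z-x)|\le\frac\kappa2|z-x|^2+\beta
\end{equation}
for almost every $x\in B_4$ and all $z\in\overline B_4$.
Then there is $W\in C^{1,1}(B_1)$ such that
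\begin{equation}\label{eq:key}
 \|D^2W\|\le K\ \text{ a.e.},\qquad 0\le W-v\le\frac{24\beta^2}d\quad\text{in }B_1 .
\end{equation}
\end{proposition}

We assume these hypotheses until the end of \S\ref{SS32}. By taking limits, \eqref{eq:T} holds at every $x\in\overline B_4$, with some vector $p_x$ in place of $Dv(x)$.

Set $U=\frac K2|x|^2-v$ on $\overline B_4$, and let
\[
 U^*(q)=\max_{y\in\overline B_4}\,\bigl[q\cdot y-U(y)\bigr],\qquad q\in\R^n .
\]
Denote by $E_q$ the set of points where this maximum is attained, so that $\partial U^*(q)=\conv E_q$. The Legendre transform $U^{**}$ of $U^*$ is the convex envelope of $U$ on $\overline B_4$. We define
\begin{equation}\label{eq:W}
 W=\frac K2|x|^2-U^{**}.
\end{equation}
Thus $W$ is the smallest function above $v$ with $D^2W\le KI$. The next lemma, which is in the spirit of \cite{ALL97,LL86}, shows that (A) gives the opposite Hessian bound with the same constant.

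\begin{lemma}\label{lem:W}
We have $0\le W-v\le\beta$ in $\overline B_4$. Moreover, $W\in C^{1,1}(B_2)$ and $\|D^2W\|\le K$ almost everywhere in $B_2$.
\end{lemma}

\begin{proof}
By \eqref{eq:T}, for all $x,z\in\overline B_4$,
\begin{equation}\label{eq:U}
 U(z)\ge U(x)+(Kx-p_x)\cdot(z-x)+d|z-x|^2-\beta .
\end{equation}
Hence $U-\beta\le U^{**}\le U$, which is the first assertion. If $y,y'\in E_q$ and $x$ is their midpoint, then
\[
 U(x)\ge\frac{U(y)+U(y')}2\ge U(x)+\frac d4|y-y'|^2-\beta .
\]
As $\beta\le d/4$, every set $E_q$ has diameter at most one.

Fix $x\in B_2$ and $q\in\partial U^{**}(x)$. Then $x\in\partial U^*(q)=\conv E_q$, so $E_q\subset B_3$. By compactness, there is $\rho>0$ such that $E_p\subset B_4$ whenever $|p-q|<2\rho$.
Let such a $p$ be a point where the convex function $U^*$ has a second order expansion, and put $N=D^2U^*(p)+\varepsilon I$ with $\varepsilon>0$. Then $E_p$ consists of the single point $y=DU^*(p)\in B_4$, and
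\[
 U^*(p+\xi)\le p\cdot y-U(y)+y\cdot\xi+\tfrac12N\xi\cdot\xi\qquad\text{for small }\xi .
\]
Using $U(z)\ge(p+\xi)\cdot z-U^*(p+\xi)$ with $\xi=N^{-1}(z-y)$, we find
\[
 U(z)\ge U(y)+p\cdot(z-y)+\tfrac12N^{-1}(z-y)\cdot(z-y)\qquad\text{for $z$ near $y$}.
\]
So $v$ is touched from above at $y$ by a quadratic with Hessian $KI-N^{-1}\le KI$. By (A), $N^{-1}\le2KI$. Letting $\varepsilon\to0$, we obtain $D^2U^*(p)\ge\frac1{2K}I$.

By Alexandrov's theorem, this holds almost everywhere in $B_{2\rho}(q)$. The singular part of the Hessian of a convex function is nonnegative, so $U^*-\frac1{4K}|p|^2$ is convex there. Since $x\in\partial U^*(q)$, we deduce
\[
 U^*(p)\ge U^*(q)+x\cdot(p-q)+\frac1{4K}|p-q|\min\{|p-q|,\rho\},
\]
first for $|p-q|\le\rho$, and then for all $p$ by the convexity of $U^*$. Taking the Legendre transform,
\[
 U^{**}(x+\xi)\le U^{**}(x)+q\cdot\xi+K|\xi|^2\qquad\text{for }|\xi|\le\frac\rho{4K}.
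\]
By Lemma \ref{lem:schwarz}, $U^{**}-K|x|^2$ is concave in $B_2$. Thus $U^{**}\in C^{1,1}(B_2)$ with $0\le D^2U^{**}\le2KI$, and the lemma follows from \eqref{eq:W}.
\end{proof}

It remains to prove the upper bound for $W-v$ in \eqref{eq:key}. By continuity, it is enough to do so at a point $x_0\in B_1$ where $v$ is differentiable and \eqref{eq:T} holds. We translate $x_0$ to the origin and subtract the same affine function from $v$ and $W$, so that $Dv(0)=0$. In the new coordinates, $W$ is $C^{1,1}$ near $\overline B_1$, and \eqref{eq:T} holds on $B_3$. Since $4\beta\le\kappa$, Lemma \ref{lem:wells} gives
\begin{equation}\label{eq:grad}
 |Dv(x)|^2\le\kappa^2|x|^2+8\kappa\beta\qquad\text{for a.e. }x\in B_1 .
\end{equation}

Choose the constants
\begin{equation}\label{eq:tau}
 \tau=\frac{2\beta}d\le\frac12,\qquad T=\log\frac{1+\tau}{1-\tau}\le3\tau,
\end{equation}
so that $\tau=\tanh(T/2)$. For $x,y\in\overline B_1$, define
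\begin{equation}\label{eq:Z}
 Z(x,y)=W(y)-v(x)-\frac{\kappa+d}4\,Q(x,y),\qquad Q(x,y)=\frac1\tau|y-x|^2+\tau|y+x|^2 .
\end{equation}
The coefficient $\kappa+d$ lies strictly between $\kappa$ and $K$. The first of these inequalities keeps the maximum away from the boundary, and the second gives the contradiction in \S\ref{SS32}.

Since $Z(0,0)=W(0)-v(0)$ and $4T\beta\le24\beta^2/d$, Proposition \ref{prop:key} follows once we show that
\begin{equation}\label{eq:goal}
 Z\le4T\beta\qquad\text{on }\overline B_1\times\overline B_1 .
\end{equation}

\begin{lemma}\label{lem:interior}
If $Z(x,y)>4T\beta$, then $x,y\in B_1$ and $W(y)>v(y)$.
\end{lemma}

\begin{proof}
Join $x$ to $y$ by the curve
\[
 \gamma(t)=\frac{\sinh(T-t)\,x+\sinh(t)\,y}{\sinh T},\qquad0\le t\le T,
\]
which lies in the convex hull of $0,x,y$. As $\gamma''=\gamma$,
\[
 \int_0^T\bigl(|\gamma'|^2+|\gamma|^2\bigr)\,dt=\bigl[\gamma\cdot\gamma'\bigr]_0^T
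 =\frac{(|x|^2+|y|^2)\cosh T-2x\cdot y}{\sinh T}=\frac12Q(x,y).
\]
The right side of \eqref{eq:grad} is continuous, so by mollification it controls the variation of $v$ along every curve. Therefore
\[
 v(y)-v(x)\le\int_0^T\bigl(\kappa^2|\gamma|^2+8\kappa\beta\bigr)^{1/2}|\gamma'|\,dt
 \le\int_0^T\Bigl[\frac\kappa2\bigl(|\gamma'|^2+|\gamma|^2\bigr)+4\beta\Bigr]dt
 =\frac\kappa4Q(x,y)+4T\beta .
\]
Also $Q\ge2\tau(|x|^2+|y|^2)$, so that $\frac d4Q\ge\beta(|x|^2+|y|^2)$ by \eqref{eq:tau}. Hence
\[
 Z(x,y)-4T\beta\le W(y)-v(y)-\beta\bigl(|x|^2+|y|^2\bigr).
\]
Both assertions follow, because $W-v\le\beta$.
\end{proof}

\subsection{Estimates by variations}\label{SS32}

Suppose that \eqref{eq:goal} fails, and let $(x,y)$ be a maximum point of $Z$. By Lemma \ref{lem:interior}, it is an interior point and $W(y)>v(y)$.
Then $y$ is the middle point of a segment on which $W$ is quadratic. As in \cite{HLT}, sliding the middle point along its segment yields a lower bound for a second derivative.

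\begin{lemma}\label{lem:segment}
After a rotation of coordinates, we have for all small $\xi=(\xi_1,\xi')$,
\begin{equation}\label{eq:lower}
 W(y+\xi)\ge W(y)+DW(y)\cdot\xi+\frac K2\bigl(\xi_1^2-|\xi'|^2\bigr).
\end{equation}
\end{lemma}

\begin{proof}
The assertion is unaffected by translations and by adding affine functions, so we may use the coordinates of Lemma \ref{lem:W}.
Let $q=DU^{**}(y)$, and let $\ell(z)=q\cdot z-U^*(q)$ be the tangent plane of $U^{**}$ at $y$. We have $U^{**}=\ell$ on $\conv E_q$, and $y\in\conv E_q$. On the other hand $y\notin E_q$, because $U^{**}(y)<U(y)$.
So $y$ is not an extreme point of $\conv E_q$, and it lies in the interior of a segment on which $U^{**}=\ell$. We take this segment parallel to $e_1$.

The function $U^{**}-\ell$ is nonnegative and vanishes at $y+\xi_1e_1$, hence so does its gradient. As $D^2U^{**}\le2KI$, we get $(U^{**}-\ell)(y+\xi)\le K|\xi'|^2$. By \eqref{eq:W}, this is \eqref{eq:lower}.
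\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:key}]
Consider the variation
\[
 x\longmapsto x+\zeta,\qquad y\longmapsto y+J\zeta,\qquad J=\diag(e^T,e^{-T},\dots,e^{-T}).
\]
From $e^T=(1+\tau)/(1-\tau)$ we compute
\[
 \frac1\tau(e^{\pm T}-1)^2+\tau(e^{\pm T}+1)^2=\frac{8\tau}{(1\mp\tau)^2}=\pm2\,(e^{\pm2T}-1),
\]
and therefore
\begin{equation}\label{eq:QJ}
 Q(\zeta,J\zeta)=2(e^{2T}-1)\,\zeta_1^2+2(1-e^{-2T})\,|\zeta'|^2 .
\end{equation}
By maximality, $Z(x+\zeta,y+J\zeta)\le Z(x,y)$ for small $\zeta$. We insert \eqref{eq:lower} and \eqref{eq:QJ}, and use $\kappa+d=K-d$. This gives, for some fixed vector $p$,
\begin{align*}
 v(x+\zeta)-v(x)-p\cdot\zeta
 &\ge\frac K2\bigl(e^{2T}\zeta_1^2-e^{-2T}|\zeta'|^2\bigr)-\frac{K-d}4\,Q(\zeta,J\zeta)\\
 &=\frac12\bigl[K+d(e^{2T}-1)\bigr]\zeta_1^2+\frac12\bigl[-K+d(1-e^{-2T})\bigr]|\zeta'|^2 .
\end{align*}
Thus $v$ is touched from below at $x$ by a quadratic with $\lambda_n>K$ and $\lambda_1>-K$. This contradicts (B), and proves \eqref{eq:goal}.
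\end{proof}

\subsection{Iteration}\label{SS33}

To apply Proposition \ref{prop:key}, we must pass from closeness of values to the inequality \eqref{eq:T}, which involves the gradient. This can be done either by the Lipschitz estimate or by a Hessian bound already known. We use the first way to prove that solutions are $C^{1,1}$, and then the second to obtain the linear dependence on $\eta$ in Theorem \ref{thm:stab}.

\begin{lemma}\label{lem:step}
There is a constant $A=A(\Lambda)\ge1$ with the following property.
Let $u$ solve \eqref{eq:hom} in $B_8$, let $w\in\cC_k(B_8)$, and let $|u-w|\le\eta$ in $B_8$, where $0<\eta\le\Gamma$. Assume that
\begin{equation}\label{eq:alt}
 \text{either}\quad k\le\Gamma\qquad\text{or}\quad u\in\cC_{k+\Gamma}(B_8).
\end{equation}
Then there is $w'\in\cC_{k+\Delta}(B_1)$, where $\Delta=A\,\Gamma^{2/3}\eta^{1/3}$, such that $|u-w'|\le8^{-3}\eta$ in $B_1$.
\end{lemma}

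\begin{proof}
By Theorem \ref{thm:lip}, $u$ is locally Lipschitz. We claim that, with $\mu=C\sqrt{\Gamma\eta}$,
\begin{equation}\label{eq:taylor}
 \frac{a(k)}2r^2-\mu r\le u(z)-u(x)-Du(x)\cdot(z-x)\le\frac{b(k)}2r^2+\mu r,\qquad r=|z-x|,
\end{equation}
for almost every $x\in B_4$ and all $z\in\overline B_4$. Put $\rho=\sqrt{\eta/\Gamma}\le1$.

Suppose first that $k\le\Gamma$. For $x\in B_5$, let $\ell$ be the tangent plane of $w$ at $x$. In $B_\rho(x)$ we have $|u-\ell|\le\eta+k\rho^2\le2\eta$ and $|Dw-D\ell|\le2k\rho\le2\sqrt{\Gamma\eta}$. Applying Theorem \ref{thm:lip} to the solution $\rho^{-2}(u-\ell)(x+\rho\,\cdot)$, we get $|Du-D\ell|\le C\eta/\rho=C\sqrt{\Gamma\eta}$ in $B_{\rho/2}(x)$.
Thus $u-w$ has Lipschitz constant at most $C\sqrt{\Gamma\eta}$ in $B_5$, and \eqref{eq:taylor} follows from $w\in\cC_k$.

Suppose next that $u\in\cC_{k+\Gamma}(B_8)$. We prove the upper bound in \eqref{eq:taylor}; the lower bound is symmetric. By \eqref{eq:nested}, the middle term is at most $\frac12b(k)r^2+\Gamma r^2$, which suffices when $r\le\rho$. When $r>\rho$, write $z=x+re$ and consider the concave function
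\[
 \psi(t)=w(x+te)-u(x)-t\,Du(x)\cdot e-\frac{b(k)}2t^2 .
\]
It satisfies $\psi(0)\ge-\eta$ and $\psi(\rho)\le\eta+\Gamma\rho^2=2\eta$. Hence $\psi(r)\le3\eta r/\rho-\eta$. Since $u\le w+\eta$, we obtain the upper bound with $\mu=3\sqrt{\Gamma\eta}$. This proves the claim.

Now set
\[
 K=k+\Delta,\qquad d=\frac{\theta\Delta}4,\qquad\kappa=K-2d,\qquad\beta=\frac{\mu^2}{4d},
\]
and define $v$ by \eqref{eq:v}. Note that $\kappa\ge2d$. By \eqref{eq:nested} and \eqref{eq:taylor},
\[
 |v(z)-v(x)-Dv(x)\cdot(z-x)|\le\frac{K-4d}2r^2+\mu r\le\frac\kappa2r^2+\beta .
\]
As $\sqrt{\Gamma\eta}\le\Gamma^{2/3}\eta^{1/3}$, we have $\mu\le d$ when $A$ is large, that is, $\beta\le d/4$. So Proposition \ref{prop:key} applies. The function $w'=W+\frac14(a(K)+b(K))|x|^2$ belongs to $\cC_K(B_1)$, and
\[
 |u-w'|\le\frac{24\beta^2}d=\frac{3\mu^4}{2d^3}\le C\,\frac{\Gamma^2\eta^2}{\Delta^3}=\frac C{A^3}\,\eta\qquad\text{in }B_1 .
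\]
It remains to fix $A$ so large that $C/A^3\le8^{-3}$.
\end{proof}

\begin{lemma}\label{lem:iterate}
Let $0<r<R$, let $u$ solve \eqref{eq:hom} in $B_R$, and let $w\in\cC_k(B_R)$. Suppose that
\[
 |u-w|\le\Bigl(\frac{R-r}8\Bigr)^2\eta\quad\text{in }B_R,\qquad0<\eta\le\Gamma,
\]
and put $k_*=k+2A\,\Gamma^{2/3}\eta^{1/3}$. If either $k_*\le\Gamma$ or $u\in\cC_{k+\Gamma}(B_R)$, then $u\in\cC_{k_*}(B_r)$.
\end{lemma}

\begin{proof}
Fix $x_0\in B_r$. Both \eqref{eq:hom} and the classes $\cC_k$ are invariant under the rescalings $u\mapsto t^{-2}u(x_0+t\,\cdot)$. With $t=(R-r)/8$, we may assume that $x_0=0$ and $|u-w|\le\eta$ in $B_8$.
Put
\[
 \eta_j=8^{-j}\eta,\qquad k_0=k,\qquad k_{j+1}=k_j+A\,\Gamma^{2/3}\eta_j^{1/3}.
\]
Then $k\le k_j<k_*$ for all $j$, so \eqref{eq:alt} holds with $k_j$ in place of $k$.
Starting with $w_0=w$ and applying Lemma \ref{lem:step} successively to $8^{2j}u(8^{-j}\,\cdot)$, we obtain functions
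\[
 w_j\in\cC_{k_j}(B_{8^{1-j}})\qquad\text{with}\quad|u-w_j|\le8^{-2j}\eta_j\quad\text{in }B_{8^{1-j}} .
\]
For $8^{-j}\le|h|<8^{1-j}$, it follows that
\[
 a(k_*)-4\eta_j\le\frac{u(h)+u(-h)-2u(0)}{|h|^2}\le b(k_*)+4\eta_j .
\]
Thus, at every $x_0\in B_r$, all limit points of the second difference quotients of $u$ lie in $[a(k_*),b(k_*)]$. Lemma \ref{lem:schwarz} gives $u\in\cC_{k_*}(B_r)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:stab}]
We may assume that $R=1$ and $\eta>0$.
First apply Lemma \ref{lem:iterate} with the comparison function $0\in\cC_0$, with a sufficiently large number $\eta'$ in place of $\eta$, and with $\Gamma=(2A)^3\eta'$. Then $k_*=\Gamma$, so the first alternative holds, and $u\in\cC_\Gamma(B_{3/4})$. Consequently
\[
 N(r)=\min\{\Gamma\ge0:u\in\cC_{k+\Gamma}(B_r)\}
\]
is bounded for $r\le\frac34$.

Next let $\frac12\le r<r'\le\frac34$. We use the second alternative in Lemma \ref{lem:iterate}, for the given $w$, with $\eta'=64\eta/(r'-r)^2$ and $\Gamma=N(r')+\eta'$. By Young's inequality,
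\[
 N(r)\le2A\bigl(N(r')+\eta'\bigr)^{2/3}(\eta')^{1/3}\le\frac18N(r')+\frac{C\eta}{(r'-r)^2}.
\]
For $r_j=\frac34-2^{-j-2}$, this reads $N(r_j)\le\frac18N(r_{j+1})+C4^j\eta$. Since $N$ is bounded, we conclude that $N(\frac12)\le C\eta\sum_{j\ge0}2^{-j}$.
\end{proof}

\subsection{Dini right-hand sides}\label{SS34}

We now compare $u$ with solutions of the homogeneous equation on dyadic balls, following the scheme of \cite{Wa06}. Theorem \ref{thm:stab} takes the place of the estimate for the difference of two consecutive approximations.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Fix a point of $B_{1/2}$ and take it as the origin. By \eqref{eq:Phi}, there is $c$ with $\Phi(c,c)=f(0)$ and $|c|\le\frac12|f(0)|$. We replace $u$, $f$ and $\Phi$ by
\[
 u-\frac c2|x|^2,\qquad f-f(0),\qquad\Phi(\cdot+c,\cdot+c)-f(0).
\]
This preserves \eqref{eq:Phi} and \eqref{eq:PDE}, and changes the left side of \eqref{eq:main} by at most $|c|$. So we may assume that $f(0)=0$.

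Let $r_j=2^{-j-2}$, $j\ge0$. By Lemma \ref{lem:dirichlet}, there are solutions $u_j$ of \eqref{eq:hom} in $B_{r_j}$ such that
\begin{equation}\label{eq:uj}
 |u-u_j|\le\tfrac14\delta(r_j)\,r_j^2\qquad\text{in }B_{r_j}.
\end{equation}
Theorem \ref{thm:stab} with $w=0$ and $k=0$ gives
\[
 u_0\in\cC_{k_0}(B_{r_1}),\qquad k_0\le C\bigl(\|u\|_{L^\infty}+\|f\|_{L^\infty}\bigr).
\]
Suppose that $u_j\in\cC_{k_j}(B_{r_{j+1}})$. By \eqref{eq:uj}, $|u_{j+1}-u_j|\le2\delta(r_j)r_{j+1}^2$ in $B_{r_{j+1}}$. Applying Theorem \ref{thm:stab} to $u_{j+1}$ with $w=u_j$, we find
\[
 u_{j+1}\in\cC_{k_{j+1}}(B_{r_{j+2}}),\qquad k_{j+1}=k_j+C\delta(r_j).
\]

Given $0<|h|<\frac18$, choose $j\ge0$ with $r_{j+2}\le|h|<r_{j+1}$. Then, by \eqref{eq:uj},
\[
 \frac{|u(h)+u(-h)-2u(0)|}{|h|^2}\le2k_j+16\,\delta(r_j)\le2k_0+C\sum_{i=0}^j\delta(r_i)
 \le2k_0+C\int_{|h|}^1\frac{\delta(r)}r\,dr .
\]
This proves \eqref{eq:main}. If $f$ is Dini continuous, \eqref{eq:C11} follows from Lemma \ref{lem:schwarz}.
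\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:C1a}]
We use the compactness argument of \cite{Ca89}. By Theorem \ref{thm:main}, there is $\rho\in(0,\frac12)$, depending on $\Lambda$ and $\alpha$, such that any solution of $a_1\lambda_1+a_n\lambda_n=0$ with $|u|\le1$ in $B_1$ is within $\frac12\rho^{1+\alpha}$ of an affine function in $B_\rho$.

We claim that, if $\varepsilon$ is small, any solution of \eqref{eq:trace} with $|u|\le1$ and $|f|\le\varepsilon$ in $B_1$ is within $\rho^{1+\alpha}$ of an affine function $\ell$ in $B_\rho$. Otherwise there is a sequence of counterexamples with $\varepsilon\to0$. By Theorem \ref{thm:lip}, a subsequence converges locally uniformly, and we may assume that the weights converge too. The limit solves an equation $a_1\lambda_1+a_n\lambda_n=0$, which contradicts the choice of $\rho$.

The function $\rho^{-1-\alpha}(u-\ell)(\rho\,\cdot)$ satisfies the hypotheses of the claim again. By induction, $u$ is within $\rho^{j(1+\alpha)}$ of an affine function in $B_{\rho^j}$ for every $j$. After rescaling and dividing by a constant, this applies around every point, with locally uniform constants. Hence $u\in C^{1,\alpha}_{\rm loc}$.
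\end{proof}

\appendix

\section{Two elementary lemmas}

The first lemma is Schwarz's classical criterion for convexity.

\begin{lemma}\label{lem:schwarz}
Let $u$ be continuous in a ball $B$. Suppose that, for every $x\in B$, all limit points in $[-\infty,\infty]$ of
\[
 \frac{u(x+h)+u(x-h)-2u(x)}{|h|^2}\qquad\text{as }h\to0
\]
lie in a bounded interval $[a,b]$. Then $u-\frac a2|x|^2$ is convex and $u-\frac b2|x|^2$ is concave. In particular, $u\in C^{1,1}(B)$ and $aI\le D^2u\le bI$ almost everywhere.
\end{lemma}

\begin{proof}
Let $\varepsilon>0$ and let $\ell$ be affine. At each point, the second differences of $u-\frac{a-\varepsilon}2|x|^2-\ell$ are positive for small $h\ne0$. So this function cannot attain its maximum over a segment at an interior point of the segment. As $\ell$ is arbitrary, $u-\frac{a-\varepsilon}2|x|^2$ is convex. Now let $\varepsilon\to0$, and argue in the same way for $-u$.
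\end{proof}

The second is an approximate form of a known inequality for functions with Lipschitz gradient; compare Wells \cite{We73}. What matters for us is that the coefficient of $|x|^2$ is exactly $\kappa^2$ and that the error is linear in $\beta$.

\begin{lemma}\label{lem:wells}
Let $0<4\beta\le\kappa$ and $|x|\le1$. Let $\ell_0,\ell_x$ be affine functions such that
\[
 |v(z)-\ell_0(z)|\le\frac\kappa2|z|^2+\beta,\qquad|v(z)-\ell_x(z)|\le\frac\kappa2|z-x|^2+\beta\qquad\forall\,z\in B_2 .
\]
Then $q=D\ell_x-D\ell_0$ satisfies $|q|^2\le\kappa^2|x|^2+8\kappa\beta$.
\end{lemma}

\begin{proof}
For $|\zeta|\le1$, at each of the points $z_\pm=\frac x2\pm\zeta$ we have
\[
 |\ell_x(z_\pm)-\ell_0(z_\pm)|\le\frac\kappa2\bigl(|z_\pm|^2+|z_\pm-x|^2\bigr)+2\beta=\kappa|\zeta|^2+\frac\kappa4|x|^2+2\beta .
\]
Subtracting the two values gives
\[
 2q\cdot\zeta\le2\kappa|\zeta|^2+\frac\kappa2|x|^2+4\beta .
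\]
If $|q|>2\kappa$, the choice $\zeta=q/|q|$ would give $4\kappa<\frac72\kappa$. Hence $|q|\le2\kappa$, and the choice $\zeta=q/(2\kappa)$ proves the lemma.
\end{proof}

\section{Approximation by the homogeneous equation}

\begin{lemma}\label{lem:dirichlet}
Let $\Phi$ satisfy \eqref{eq:Phi}, and let $u\in C(\overline B_r)$ solve \eqref{eq:PDE} in $B_r$ with $|f|\le\delta$. Then there is a solution $\bar u\in C(\overline B_r)$ of \eqref{eq:hom} in $B_r$ such that $|u-\bar u|\le\frac14\delta r^2$.
\end{lemma}

\begin{proof}
The operator $F(M)=\Phi(\lambda_1(M),\lambda_n(M))$ is continuous and nondecreasing, and $F(M+tI)\ge F(M)+2t$ for $t\ge0$.

The comparison principle holds for $F=0$. Indeed, suppose that a subsolution $u^-$ lies below a supersolution $u^+$ on $\partial B_r$, but not in $B_r$. For small $\varepsilon>0$, the same is true of $u^-+\varepsilon(|x|^2-r^2)$, which is a subsolution of $F=4\varepsilon$. Doubling the variables as in \cite[\S3]{CIL92}, we get matrices $Y\le X$ with $F(Y)\ge4\varepsilon$ and $F(X)\le0$, which is impossible.

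The functions $u-\frac\delta4(r^2-|x|^2)$ and $u+\frac\delta4(r^2-|x|^2)$ are respectively a subsolution and a supersolution of $F=0$, and they agree on $\partial B_r$. Perron's method \cite[Theorem 4.1]{CIL92} gives a continuous solution between them.
\end{proof}

\end{document}
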